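\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\def\w{\omega}
\def\e{\varepsilon}
\def\one{\mathbf{1}}
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Le}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Claim}{Claim}

\title{Competition for Attention without Substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Partially informed senders compete for a receiver who pays a fixed cost $c$ per consultation. \citet{K} shows that all information is transmitted if the senders' components are substitutes and each is always worth a consultation. We remove both assumptions for finite components and any number of senders. For every $c$, a pure equilibrium exists that pays the receiver at least the full-information value minus the senders' residual values, each rounded up to $c$. With finitely many actions, this equilibrium can be chosen so that the information left untransmitted is worth $O(c)$. With two senders whose residual values are positive, nothing of value is left once $c$ is small. Complementary information neither blocks transmission nor forces the receiver to give up his surplus.
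\end{abstract}

\section{Introduction}

A decision maker who gathers information from several sources pays for it one consultation at a time. This exposes him to hold-up. What he learns from the first source may raise the value of the second, which can then keep him waiting for longer. Foreseeing this, he may never start.

\citet{K} models this problem as a game between one receiver and several senders who offer experiments and cannot commit across rounds. His main result (Theorem 2) constructs an equilibrium in which all information is transmitted and each sender is paid her residual value in attention. It rests on two assumptions. The senders' components are substitutes at every belief their rivals can induce (his condition SU), and every residual value exceeds the cost $c$ of a consultation (his Assumption 2). He also argues that perfect complements can prevent all transmission, and conjectures that partial complements leave the receiver without surplus.

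This paper analyses the same game without either assumption, for components that take finitely many values. Attention remains indivisible: every consultation costs $c$, and the receiver cannot wait for free.

Theorem \ref{thm:receiver} shows that the receiver's payoff guarantee needs no condition on externalities. For every $c$, there is a pure equilibrium in which he obtains at least the full-information value minus the residual values, each rounded up to $c$. Under Assumption 2 alone, this is the payoff that \citet{K} derives under both assumptions.

Theorem \ref{thm:main} is the main result. For every finite decision problem, there is an equilibrium in which the receiver stops only when all remaining information is worth at most a constant times $c$. Each sender also obtains her residual value, up to a bounded number of visits, in some equilibrium. Corollary \ref{cor:conj} shows that the conjecture on complements fails in every finite environment when $c$ is small.

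Proposition \ref{pro:two} removes the remaining loss for two senders. It applies to the example of perfect complements in \citet{K}. Finally, Corollary \ref{cor:large} derives the large-market limit for a fixed attention cost.

\paragraph{Related Literature.}
The closest paper is \citet{K}, from which we take the model and the use of All-or-Nothing offers. Other work on \textbf{attention maximisation}, such as \citet{HZ} and \citet{KS}, has a single sender. Marginal-contribution payoffs in \textbf{dynamic price competition} are studied by \citet{BV}, whose existence result restricts the externalities.

The idea that \textbf{gradual exchange} can relieve hold-up appears in \citet{MM} and \citet{PS}, and for the sale of information in \citet{HS}. Here each step has a fixed cost, so the steps cannot be made arbitrarily small, and an exchange could unravel from its end. Most of our proof is devoted to ruling this out.

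Our existence argument combines the set-valued recursion of \citet{APS} with an idea from \textbf{auctions with externalities}. Pure equilibria of such auctions were obtained by \citet{JM} and \citet{F}. Lemma \ref{le:auction} adapts the ascending-bid proof of \citet{PST}. In our version the bids are experiments, and the process preserves a payoff floor for a chosen sender.

\section{Model}

\subsection{Environment}

There is a receiver, indexed by $0$, and a set of senders $N=\{1,\dots,n\}$. Sender $i$ controls a component $\w_i$ in a finite set $\Omega_i$. The profile $\w\in\Omega=\prod_i\Omega_i$ has an arbitrary common prior $\mu^0$, which need not have full support. The receiver chooses an action from a compact metric space $A$ and has continuous utility $u(a,\w)$. Any further payoff-relevant state $\w_0$ is integrated out, so that $u$ is expected utility given $\w$.

An experiment of sender $i$ is a distribution over messages conditional on $\w_i$. The message space is an infinite Polish space. An experiment is \emph{finite} if it uses finitely many messages and \emph{null} if it uses only one. An \emph{All-or-Nothing} (AoN) experiment reveals $\w_i$ with a fixed probability and is null otherwise. Senders have no private information.

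\subsection{Strategies, payoffs, equilibrium concept}

In every round, the senders simultaneously post one experiment each. The receiver then either stops and acts, or pays $c>0$ to see the message of one posted experiment. Offers, choices and messages are public, and strategies may depend on the whole history. The receiver's payoff is $u$ minus his total cost. We scale each sender's payoff to $c$ per visit, so that attention is a transfer.

An \textbf{equilibrium} is a Perfect Bayesian Equilibrium in which beliefs change only by Bayes' rule applied to the consulted experiments. All equilibria below are in pure strategies and need no public randomisation device.

\subsection{Examples}

\paragraph{Example 1: Matching coins.}
Two senders hold independent fair coins. The receiver earns 1 for guessing correctly whether they match, and 0 otherwise. Each coin is worthless alone, so SU fails. \hfill\#

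\paragraph{Example 2: Repeated tests.}
Three senders hold conditionally independent, symmetric binary signals of equal accuracy about a uniform binary state, which the receiver must guess. When two signals agree, the third is worthless. Assumption 2 fails for every $c$. \hfill\#

\section{The value of information}

At belief $\mu$, let $U(\mu)=\max_a\E_\mu u(a,\w)$ and $\bar U(\mu)=\E_\mu\max_a u(a,\w)$. Write $\ell(a,\w)=\max_b u(b,\w)-u(a,\w)$ for the regret. For a non-negative measure $\nu$ on $\Omega$, define
\[
L(\nu)=\min_a\sum_{\w}\nu(\w)\ell(a,\w),\qquad
r_i(\nu)=\sum_{\w_{-i}}\min_a\sum_{\w_i}\nu(\w)\ell(a,\w).
\]
Both functions are continuous, concave, non-decreasing and homogeneous of degree one.

At a belief, $L=\bar U-U$ is the value of all remaining information. The \emph{residual value} of $\w_i$ given $\w_{-i}$ is $L(\mu|\w_{-i})$, written $\bar v(\tilde\w_i|\w_{-i})$ by \citet{K}. Its expectation is $r_i(\mu)\le L(\mu)$. The stand-alone value of $\w_i$ is $v_i(\mu)=L(\mu)-\E L(\mu|\w_i)\ge0$. We measure net complementarity by
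\[
D(\mu)=\sum_{i\in N}r_i(\mu)-L(\mu).
\]

A prime marks a quantity evaluated at the posterior, and we omit the current belief when it is clear. For any experiment of sender $i$,
\begin{equation}\label{eq:mart}
\E r_k'=r_k\quad(k\ne i),\qquad \E r_i'\le r_i,\qquad \E v_i'\le v_i .
\end{equation}
The equality holds because the likelihood of a message factors out of the minimum in $r_k$. The inequalities follow from concavity of $r_i$ and $L$.

\section{Multiple senders}

\subsection{An auxiliary auction}

We treat each round as an auction in which senders bid with continuation payoffs. Let $W$ be a compact set of pairs $(\mu,z)$ with $z=(z_0,\dots,z_n)$. Call $W$ \emph{admissible} if every section $W(\mu)$ is non-empty and its elements satisfy
\begin{equation}\label{eq:feas}
z_0\ge U(\mu),\qquad z_i\ge0\quad(i\in N),\qquad z_0+\dots+z_n\le\bar U(\mu).
\end{equation}
A \emph{continuation} for a finite experiment of sender $i$ attaches an element of $W(\mu')$ to each message. Its \emph{outcome} is the expectation of these vectors, with $c$ moved from coordinate $0$ to coordinate $i$. Let $Y_i(\mu)$ be the set of these outcomes. It is convex, because a sender can randomise between experiments and disclose which one was run. Stopping is option $0$, with $Y_0(\mu)=\{(U(\mu),0,\dots,0)\}$. We call $z_0$ the \emph{score} of $z$.

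Sender $i$ is \emph{deterred at $(s,x)$} if each of her finite experiments has an outcome $y$ with $y_0\le s$ or $y_i\le x$.

\begin{Def}
A pair $(i,z)$ with $z\in Y_i(\mu)$ is a \emph{bid} if $i=0$, or if there is a \emph{backup} $y\in Y_j(\mu)$, $j\in\{0,\dots,n\}\setminus\{i\}$, such that $U(\mu)\le y_0\le z_0$, $y_i\le z_i$, and $i$ is deterred at $(y_0,z_i)$. A bid is \emph{stable} if every sender $k\ne i$ is deterred at $(z_0,z_k)$. The set of outcomes of stable bids is $B(W)(\mu)$.
\end{Def}

\begin{Le}\label{le:auction}
Fix an admissible $W$, a belief, a sender $k$ and a number $t$. Suppose that every finite experiment of every sender $j\ne k$ has an outcome paying $k$ at least $t$. (This is automatic for $t=0$.)
\begin{enumerate}
\item[(a)] If a bid pays $k$ at least $t$, so does a stable bid with a weakly higher score.
\item[(b)] If some outcome with score at least $U$ pays $k$ at least $t$, so does a stable bid.
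\item[(c)] If $(i,z)$ is a stable bid, $j\in N$, and $y\in Y_j$ has $y_0\ge z_0$ and $y_j\ge z_j$, then $(j,y)$ is a bid.
\end{enumerate}
\end{Le}

Given $W$, let $V(\mu)$ be the highest score in $W(\mu)$ and let $R=V-U$. We say that $W$ has the \emph{improvement property} if, for every belief and every sender $k$,
\begin{equation}\label{eq:IP}
z\in W(\mu),\quad y\in Y_k(\mu),\quad y_k\ge z_k\quad\Longrightarrow\quad y_0\le V(\mu).\tag{IP}
\end{equation}
In words, the receiver can obtain the value of any offer that pays its sender as much as some element of $W(\mu)$ does.

\begin{Le}\label{le:fixed}
Let $W^0$ consist of all pairs satisfying \eqref{eq:feas}, let $W^{l+1}=B(W^l)$, and let $W^*=\bigcap_lW^l$. The sets $W^l$ decrease, and they and $W^*$ are admissible and satisfy \eqref{eq:IP}. Moreover, $W^*=B(W^*)$, and every $z\in W^*(\mu)$ is an equilibrium payoff of the game starting at $\mu$.
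\end{Le}

\subsection{Equilibrium analysis of the original game}

\begin{Thm}\label{thm:receiver}
For every $c>0$, there is an equilibrium in which the receiver's payoff is at least
\begin{equation}\label{eq:vcg}
\bar U(\mu^0)-\sum_{i\in N}\E\max\{c,\;L(\mu^0|\w_{-i})\}.
\end{equation}
\end{Thm}

Consider the best payoff vector for the receiver in $W^*$. No sender has an AoN offer that improves on it for the receiver without hurting herself. This bounds from below the joint payoff of the receiver and each sender, and adding these bounds gives \eqref{eq:vcg}.

Under SU and Assumption 2, each sender can secure $r_i$ \citep[Claim 1]{K}. The bound is then attained, each sender earns exactly $r_i$, and no valuable information is lost. Thus, for finite components, Theorem \ref{thm:receiver} contains the payoff and transmission conclusions of his Theorem 2.

With strong complements, \eqref{eq:vcg} lies below $U(\mu^0)$ and does not imply that anything is transmitted. The next result covers this case as well.

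\begin{Thm}\label{thm:main}
Let $A$ be finite. There is a constant $K$, depending only on $\mu^0$ and $u$, such that the following holds for every $c>0$.
\begin{enumerate}
\item[(a)] There is an equilibrium in which the receiver stops in finite expected time, and only at beliefs $\mu$ with
\[L(\mu)\le Kc.\]
His payoff is at least \eqref{eq:vcg} and at least $U(\mu^0)+|D(\mu^0)|/K-Kc$.
\item[(b)] For each sender $k$, there is an equilibrium that pays her at least $r_k(\mu^0)-Kc$.
\end{enumerate}
\end{Thm}

Positive regrets are bounded away from zero. Hence the receiver in part (a) takes a full-information optimal action with probability $1-O(c)$.

Part (a) follows from part (b) and Theorem \ref{thm:receiver}, applied at later beliefs. If much value remains, some player can be given a positive surplus, so a stop can be replaced by a continuation that everybody weakly prefers.

For part (b), sender $k$ lets her rivals speak first, which by \eqref{eq:mart} preserves her residual value. If their information is worthless alone, the receiver listens only in return for later surplus. That surplus comes from part (b) itself. When $D>0$, rewarding one sender pushes another below her residual value, and the latter will give information away to avoid this fate. The circle closes up to an error, and the main task is to keep the errors from accumulating when little is at stake.

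\begin{Cor}[Surplus under complements]\label{cor:conj}
Let $A$ be finite. Suppose that $\E v_i(\mu^0|\w_1,\dots,\w_{i-1})\le r_i(\mu^0)$ for all $i$, strictly for some $i$. Then, for all small $c$, the receiver's surplus in some equilibrium is bounded away from zero.
\end{Cor}

Indeed, the left-hand sides sum to $L(\mu^0)$, so $D(\mu^0)>0$. The hypothesis holds when each component gains value as others are learnt. \citet[concluding remarks]{K} conjectures that with such partial complements every equilibrium extracts the receiver's whole surplus.

\subsection{Two senders}

\begin{Pro}\label{pro:two}
Let $n=2$ and let $A$ be finite. Suppose that $D(\mu^0)\neq0$, or that all residual values $L(\mu^0|\w_{-i})$ are positive. For all small $c$, there is an equilibrium in which the receiver takes a full-information optimal action with probability one.
\end{Pro}

Example 1 has $L=r_1=r_2=D=1/2$, so both coins are revealed when $c$ is small. This corrects the conclusion of Appendix C in \citet{K}. That argument uses the fact that a sender can secure her stand-alone value. When both coins have been revealed with noise, however, the two stand-alone values sum to less than $L$, and the receiver can be given part of the difference.

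\subsection{Large-market limit}

Suppose that the components are conditionally iid signals about $\w_0$. Let the underlying utility depend only on $(a,\w_0)$ and take values in an interval of length $\bar L$. Let $S_m$ be the value of optimal sequential sampling with at most $m$ signals at cost $c$ each.

\begin{Cor}[Competitive limit]\label{cor:large}
If $n\ge m+\bar L/c$, some equilibrium pays the receiver at least $S_m$.
\end{Cor}

No equilibrium pays him more than $S_n$, since a sampler can simulate all visits to a sender by drawing her signal once. For each fixed $c$, his best equilibrium payoff therefore converges to the first best as $n$ grows.

\section{Concluding remarks}

In finite environments, substitutability is needed neither for the receiver's marginal-contribution guarantee nor for nearly complete transmission. In the equilibrium of Theorem \ref{thm:main}, the information lost to hold-up is worth a bounded number of consultations.

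Three limitations remain. First, we do not know whether the loss can always be made exactly zero for small $c$; Proposition \ref{pro:two} concerns two senders only. Second, the constant $K$ depends on the environment and is not explicit. Third, our arguments use finite components and, for Theorem \ref{thm:main}, finite actions, whereas the theorem of \citet{K} allows Polish state spaces. Our equilibria also depend on history, and we make no claim about Markov equilibria.

\appendix
\numberwithin{equation}{section}
\section*{APPENDIX}

\section{Updating and residual values}\label{app:A}

This appendix assumes that $A$ is finite and is used only for Theorem \ref{thm:main}.

A \emph{position} is a profile $g=(g_i)_{i\in N}$ of vectors $g_i\in\mathbb R_+^{\Omega_i}$, each defined up to a positive factor, such that the measure $\mu^0(\w)\prod_ig_i(\w_i)$ is non-zero. Its normalisation is the belief $\mu_g$. A message of sender $i$ with likelihood $f$ replaces $g_i$ by $fg_i$, so every reachable belief comes from a position.

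The \emph{size} of $g$ is $d(g)=\sum_i|\supp g_i|$. It never increases. Sender $i$ is \emph{active} if $|\supp g_i|\ge2$, in which case revealing $\w_i$ lowers the size. An inactive sender has $r_i=0$, and $D=0$ if at most one sender is active. The \emph{spread} of $g_i$ is the ratio of its largest to its smallest positive entry.

Write $g_i=\int_0^\infty\one\{g_i>t\}\,dt$ as a finite positive combination of indicator vectors. The \emph{layer experiment} has one message for each term, and that message replaces $g_i$ by the term.

Let $J=|\Omega|$. Let $\underline\beta$ and $\bar\beta$ be the smallest and largest positive values of $\mu^0(\w)\ell(a,\w)$; if there are none, Theorem \ref{thm:main} is trivial. Put $\Gamma=J\bar\beta/\underline\beta\ge1$.

\begin{Le}\label{le:geo}
The following holds at every position and for every sender $i$.
\begin{enumerate}
\item[(a)] Her layer experiment has $\E r_i'\ge r_i/\Gamma$.
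\item[(b)] If $g_i$ has spread at most $s$, and $f$ equals $1$ at one value $x\in\Omega_i$ and $\e\in(0,1)$ elsewhere, then $r_i(f\mu_g)\le\Gamma s\e\,r_i(\mu_g)$.
\item[(c)] She has a finite experiment with $\E r_i'=r_i$ after which her vector belongs to a fixed finite set. We call the vectors in this set \emph{basic}.
\end{enumerate}
\end{Le}

\begin{proof}
Before normalisation, $r_i$ is a non-negative combination, with weights independent of $g_i$, of the functions
\[
\rho(g_i)=\min_a\sum_{\w_i}g_i(\w_i)\beta_a(\w_i),\qquad \beta_a(\w_i)=\mu^0(\w)\ell(a,\w),
\]
one for each $\w_{-i}$. It suffices to consider these functions.

(a) Let $\tau=\min_a\max\{g_i(\w_i):\beta_a(\w_i)>0\}$, with $\max\emptyset=0$. Then $\rho(g_i)\le J\bar\beta\tau$, while $\rho(\one\{g_i>t\})\ge\underline\beta$ for $t<\tau$. Integrate over $t$.

(b) If $\rho(g_i)=0$, then $\rho(fg_i)=0$. Otherwise $\rho(g_i)\ge\underline\beta\max g_i/s$. Some action has $\beta_a(x)=0$, so $\rho(fg_i)\le J\bar\beta\e\max g_i$.

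(c) Fix one action for each $\w_{-i}$. The vectors $g_i\ge0$ at which all these actions attain the respective minima form a polyhedral cone, on which every $\rho$ is linear. Finitely many such cones cover the orthant. Take their generators as the basic vectors, and split $g_i$ into multiples of the generators of a cone containing it.
\end{proof}

\section{Proofs}

\subsubsection*{Proof of Lemma \ref{le:auction}}

\begin{Claim}\label{cl:closed}
Let admissible sets $W_l$ decrease (weakly) to $W$, and let $\mu_l\to\mu$. A limit of bids for $(W_l,\mu_l)$ is a bid for $(W,\mu)$. The same holds for stable bids.
\end{Claim}

\noindent\textit{Proof of Claim \ref{cl:closed}.}
Associate with each message the vector formed by its likelihood and its probability-weighted continuation. By Carath\'eodory's theorem for cones, every outcome can be generated with at most $|\Omega|+n+1$ messages. Along a subsequence, likelihoods and continuations converge. Posteriors converge for messages with positive limiting probability, and the other messages do not affect the limit. Hence limits of outcomes are outcomes. Applying the same argument to a fixed finite experiment shows that deterrence passes to the limit. All other conditions are weak inequalities. \hfill$\square$

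\medskip
(a) Fix one outcome for each finite experiment of each sender $j$, paying $k$ at least $t$ if $j\ne k$. Let $O_j$ be the set of these outcomes.

Take an outcome $z$ of an option other than $j$, with $z_0\ge U$. Say that $j$ \emph{objects} to $z$ if some $y\in O_j$ has $y_0>z_0$ and $y_j>z_j$. In that case, choose a convergent sequence in $\{y\in O_j:y_0>z_0\}$ along which $y_j$ tends to its supremum on this set. Call the limit $z'$ her \emph{reply}. Then $(j,z')$ is a bid with backup $z$, and $z'_j>z_j$. If $j\ne k$, then $z'_k\ge t$. A bid to which nobody objects is stable.

By Claim \ref{cl:closed}, among the bids paying $k$ at least $t$ there is one, $z$, with maximal score. Suppose that $j$ objects to it. Her reply $z'$ pays $k$ at least $t$, so $z'_0=z_0$. We show that nobody objects to $z'$.

Suppose that $h\neq j$ objects through $y\in O_h$. The sequence defining $z'$ contains some $x\in O_j$ with $z_0<x_0<y_0$ and $x_h<y_h$. So $h$ objects to $x$, and her reply $z''$ has $z''_0\ge x_0>z_0$ and $z''_h\ge y_h>z'_h$. Whether or not $h=k$, we have $z''_k\ge t$. This contradicts the choice of $z$.

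(b) Let $z\in Y_j$ be the given outcome. If $j=0$, or if $j$ is deterred at $(U,z_j)$, then $(j,z)$ is a bid, in the latter case with stopping as backup. Otherwise some $y\in O_j$ has $y_0>U$ and $y_j>z_j\ge0$. Then $j$ objects to stopping, and her reply pays her more than $z_j$. In every case we obtain a bid paying $k$ at least $t$, and (a) applies.

(c) If $j=i$, keep the backup of $z$. If $j\ne i$, use $z$ as the backup. \qed

\subsubsection*{Proof of Lemma \ref{le:fixed}}

Stopping is a bid, so $B(W)$ has non-empty sections by Lemma \ref{le:auction}(a). It is compact by Claim \ref{cl:closed} and satisfies \eqref{eq:feas}. Since $B$ is monotone, the sets $W^l$ decrease, $W^*$ is admissible, and $B(W^*)\subseteq W^*$. Claim \ref{cl:closed} gives the reverse inclusion.

For $W^0$, \eqref{eq:IP} holds because $V=\bar U$. Each of the other sets has the form $B(W)$ with $B(W)\subseteq W$. An outcome for $B(W)$ is then an outcome for $W$, and \eqref{eq:IP} follows from parts (c) and (a) of Lemma \ref{le:auction}.

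It remains to construct equilibria. First, deterrence extends to arbitrary experiments. Let $\underline z_k(\mu)$ be the minimum of coordinate $k$ on $W^*(\mu)$. It is bounded and lower semicontinuous. Deterrence of $k$ at $(s,x)$ says that no finite experiment has both $\E\underline z_0'-c>s$ and $\E\underline z_k'+c>x$. Coarsen an arbitrary experiment along increasing finite partitions that generate the Borel sets. The posteriors converge almost surely. By Fatou's lemma, if the experiment satisfied both inequalities, so would a finite coarsening. Thus one of two selections, minimising $z_0$ or minimising $z_k$, deters it. These selections, and the data of a stable bid for each element of $W^*$, can be chosen Borel measurably by taking lexicographic minima in compact sets.

The state of play is a belief $\mu$ and a promise $z\in W^*(\mu)$. Take a stable bid $(i,z)$ with backup $y\in Y_j$. The senders among $i$ and $j$ post the corresponding experiments, with the corresponding continuations. All others post the null experiment, with continuation $z$. The receiver chooses option $i$, which has the highest score.

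After a unilateral deviation, the other offers keep their continuations. A deviating sender $k\ne i$ receives the continuation that deters her at $(z_0,z_k)$. The receiver consults her if her score exceeds $z_0$, and chooses $i$ otherwise. A deviating sender $i$ receives the continuation that deters her at $(y_0,z_i)$. The receiver consults her if her score is strictly highest, and otherwise takes a best remaining option, which pays her $y_i$, $z_i$ or $0$. In all cases the deviator is promised at most her coordinate of $z$. After several simultaneous deviations, use any fixed selection of $W^*$ and let the receiver take a highest score. He always acts optimally when he stops.

Thus no one-round deviation raises a player's promise. Promises are bounded and each round costs the receiver $c$, so prescribed play has finite expected duration from every history and delivers the promises. For an arbitrary deviation, iterate the one-round inequality. A sender's remaining promise is non-negative, so she cannot gain. The receiver's remaining promise vanishes in expectation if his expected duration is finite, and otherwise his payoff is $-\infty$. \qed

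\subsubsection*{Proof of Theorem \ref{thm:receiver} and Corollary \ref{cor:large}}

Let $W$ be any admissible set satisfying \eqref{eq:IP}, and let $z\in W(\mu)$ have score $V(\mu)$. Let $\bar y$ be the expected continuation of a finite experiment of sender $k$, before the transfer of $c$. Then
\begin{equation}\label{eq:key}
\bar y_0-z_0\le\max\{c,\;z_k-\bar y_k\}.
\end{equation}
To see this, let $k$ run the experiment with probability $\theta=c/\max\{c,z_k-\bar y_k\}$, and otherwise send a null message with continuation $z$. She earns $z_k+c-\theta(z_k-\bar y_k)\ge z_k$. By \eqref{eq:IP}, the score $z_0-c+\theta(\bar y_0-z_0)$ is at most $z_0$, which is \eqref{eq:key}. In particular,
\begin{equation}\label{eq:reveal}
\E V(\mu|\w_k)-V(\mu)\le\max\{c,z_k\}.
\end{equation}

Put $\pi_i(\mu)=\E_\mu\max\{c,L(\mu|\w_{-i})\}$. Its expectation is unchanged when another sender reveals her component. We show by induction on $|S|$ that
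\begin{equation}\label{eq:induct}
V(\mu)\ge\bar U(\mu)-\sum_{i\in S}\pi_i(\mu)\quad\text{whenever all components outside $S$ are known.}
\end{equation}
For $|S|\le1$, this follows from $V\ge U$. Let $|S|\ge2$, and suppose the right-hand side exceeds $V(\mu)$ by $X>0$. For each $k\in S$, the induction hypothesis and \eqref{eq:reveal} give $\max\{c,z_k\}\ge\pi_k+X>c$, so $z_k\ge\pi_k+X$. The coordinates of $z$ then sum to at least $\bar U+(|S|-1)X$, contrary to \eqref{eq:feas}. Taking $W=W^*$ and $S=N$ proves the theorem.

For the corollary, take $W=W^*$ and a belief at which fewer than $m$ signals have been revealed. More than $\bar L/c$ senders remain and their payoffs sum to at most $\bar L$, so one of them has $z_k\le c$. By \eqref{eq:reveal}, $V\ge\max\{U,\E V(\mu|\w_k)-c\}$. Backward induction gives $V(\mu^0)\ge S_m$. \qed

\medskip
We record some consequences for later use. Since $\pi_i\le r_i+c$, \eqref{eq:induct} and \eqref{eq:reveal} give
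\begin{gather}
R\ge-D-nc,\qquad \E V(\mu|\w_k)-U\ge r_k-D-(n-1)c,\label{eq:cons}\\
z_0+z_k\ge\bar U-\sum_{i\ne k}r_i-nc=U+r_k-D-nc.\label{eq:joint}
\end{gather}
The bound in \eqref{eq:joint} is convex in the belief. Take a finite experiment of any sender, attach the highest-score continuations, and call $q=\E V'-U$ its \emph{gain}. Its outcome $y$ satisfies
\begin{equation}\label{eq:gain}
y_0=U+q-c,\qquad y_k\ge r_k-D-q-nc\quad\text{for all }k\in N.
\end{equation}
Let $Q_i$ be the supremum of the gains of sender $i$. Since $\E U'\ge U$, each of her finite experiments has $0\le\E R'\le q\le Q_i$. In particular $R\le Q_i$.

\subsubsection*{Proof of Theorem \ref{thm:main}}

We use the notation of Appendix \ref{app:A}. An \emph{allowance} is a function $e\ge2nc$ on positions such that $\E e'\le e$ for every finite experiment. Lemma \ref{le:surplus} shows that rewards for the senders generate surplus for the receiver. Lemma \ref{le:reward} uses this surplus to sustain the rewards.

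\begin{Le}\label{le:surplus}
There is a constant $C\ge1$, depending only on $\mu^0$ and $u$, with the following property. Let $c>0$, let $e$ be an allowance, and let $W$ be admissible and satisfy \eqref{eq:IP}. Suppose that, at every position and for every sender $k$, some element of $W(\mu_g)$ pays $k$ at least $r_k-2e$. Then, at every position,
\begin{equation}\label{eq:surplus}
|D|\le C(R+e).
\end{equation}
Moreover, every finite experiment of an active sender $i$ satisfies
\begin{equation}\label{eq:line}
\E|D'-r_i'|\le C(Q_i+\hat e_i),
\end{equation}
where $\hat e_i\le e$ is the expected allowance after $\w_i$ is revealed.
\end{Le}

\begin{proof}
We first show that \eqref{eq:surplus} at all sizes below $d$ implies \eqref{eq:line} at size $d$, with the same constant. Follow the experiment by the revelation of $\w_i$, and mark the resulting position by two primes. By \eqref{eq:mart}, $D'-r_i'=\E[D''\,|\,g']-v_i'$. Hence
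\[
\E|D'-r_i'|\le C\,\E(R''+e'')+v_i\le C(Q_i+\hat e_i),
\]
because $v_i+\E R''$ is the gain from revealing $\w_i$.

We now prove \eqref{eq:surplus} by induction on the size, which takes finitely many values. For $D\le0$, use \eqref{eq:cons}. Suppose that a constant exists for sizes below $d$ but not for size $d$. Then there is a \emph{bad sequence}: a sequence of instances $(c,e,W,g)$ that satisfy the hypotheses, with $d(g)=d$, $D>0$ and $(R+e)/D\to0$.

Call sender $i$ \emph{idle} along a bad sequence if she is active and $Q_i/D\to0$. Applying \eqref{eq:line} to the null experiment shows that an idle sender has $r_i/D\to1$.

\begin{Claim}\label{cl:idle}
For every bad sequence and every sender $k$, some sender $i\ne k$ is idle along a subsequence.
\end{Claim}

\noindent\textit{Proof of Claim \ref{cl:idle}.}
Eventually $2e\le D/(4n)$. Take $z\in W(\mu_g)$ with $z_k\ge r_k-2e$. The senders' payoffs sum to at most $L$, so $\sum_{i\ne k}(r_i-z_i)\ge D/2$. Along a subsequence, a fixed $i\ne k$ has $z_i\le r_i-D/(2n)$. She is active because $r_i>0$.

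Take any of her finite experiments, with gain $q$ and the outcome \eqref{eq:gain}. Let her run it with probability $\theta=D/(4n(D+q))$. Otherwise she sends a null message, with a continuation that pays her at least $r_i-2e$. She earns at least $r_i-2e-\theta(D+q)\ge z_i$, and the score is at least $U+\theta q-c$. By \eqref{eq:IP},
\[
\frac{q}{D+q}\le\frac{4n(R+c)}{D}.
\]
The right-hand side tends to zero and does not depend on the experiment. So $Q_i/D\to0$. \hfill$\square$

\begin{Claim}\label{cl:move}
Let $i$ be idle along a bad sequence. Consider messages of $i$ with likelihoods $f$ such that $r_i(f\mu_g)/r_i(\mu_g)$ is bounded away from zero. The resulting positions eventually form a bad sequence, along which $r_i'/D'\to1$.
\end{Claim}

\noindent\textit{Proof of Claim \ref{cl:move}.}
Let $p$ be the probability of the message. Then $pr_i'=r_i(f\mu_g)$ is at least a fixed fraction of $D$. By \eqref{eq:line}, $p|D'-r_i'|=o(D)$. Also $p(R'+e')\le Q_i+e=o(D)$. Hence $r_i'/D'\to1$ and $(R'+e')/D'\to0$. By the induction hypothesis, the size is eventually $d$. \hfill$\square$

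\medskip
Choose a bad sequence for which the set $I$ of senders with bounded spread has the largest cardinality. Let $s$ bound these spreads.

In any bad sequence in which the members of $I$ have bounded spread, every idle sender belongs to $I$. Indeed, by Lemma \ref{le:geo}(a), one message of her layer experiment retains a fraction $1/(J\Gamma)$ of $r_i$. By Claim \ref{cl:move}, it leads to a bad sequence in which her spread is one and the other spreads are unchanged. If she were not in $I$, this would contradict maximality.

Put $G=\Gamma s$ and $\e=1/(2JG^n)$. For $m=0,\dots,n$, we construct distinct senders $i_0,\dots,i_m$ and a bad sequence with the following properties. Only the vectors of $i_1,\dots,i_m$ have been changed, the members of $I$ have bounded spread, and
\begin{equation}\label{eq:ratios}
\frac{r_{i_m}}{D}\to1,\qquad\liminf\frac{r_{i_l}}{D}\ge\frac1{JG^m\e}\ge2\quad\text{for }l<m.
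\end{equation}
For $m=0$, take an idle sender from Claim \ref{cl:idle}.

Given step $m<n$, Claim \ref{cl:idle} provides an idle sender $i\ne i_m$ along a subsequence. Since $r_i/D\to1$, she also differs from $i_0,\dots,i_{m-1}$. She belongs to $I$ and her vector is unchanged, so her spread is at most $s$. By \eqref{eq:mart}, some $x\in\Omega_i$ has $r_{i_m}(\one_{\{x\}}\mu_g)\ge r_{i_m}/J$. Let $f$ equal $1$ at $x$ and $\e$ elsewhere. Monotonicity, homogeneity and Lemma \ref{le:geo}(b) give
\[
\e r_i\le r_i(f\mu_g)\le G\e r_i,\qquad r_{i_m}(f\mu_g)\ge r_{i_m}/J,\qquad r_{i_l}(f\mu_g)\ge\e r_{i_l}.
\]
By Claim \ref{cl:move}, this message leads to a bad sequence that satisfies \eqref{eq:ratios} for $m+1$, with $i_{m+1}=i$. Her new spread is at most $s/\e$.

Step $n$ produces $n+1$ distinct senders, a contradiction.
\end{proof}

We now choose an allowance. Put $\gamma=1/(10C\Gamma)$. Fix a number $H$ greater than $2n$, $8/\gamma$ and the spreads of all basic vectors. Define
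\[
\phi(\nu)=\min_\sigma\sum_\w H^{\sigma(\w)}\nu(\w),\qquad e(g)=c\,H^{Jd(g)}\phi(\mu_g),
\]
where $\sigma$ ranges over the bijections from $\Omega$ to $\{1,\dots,J\}$. The function $\phi$ is concave and homogeneous, and lies in $[H,H^J]$ on beliefs. Thus $e$ is an allowance, and $Hc\le e\le K_0c$ for a constant $K_0$. If a message lowers the size, then $e'\le e/H$.

At each position, fix a most likely profile $\w^*$. Call sender $i$ \emph{unbalanced} if $g_i(\w_i^*)$ is at least $H^J$ times the smallest positive entry of $g_i$. Such a sender is active, and her vector is not basic. Her layer experiment satisfies
\begin{equation}\label{eq:drop}
\E e'\le2e/H.
\end{equation}
Indeed, all layers but the lowest reduce the size, and together they contribute at most $e/H$. The lowest layer has an unnormalised posterior $\nu\le\mu_g$ with $\nu(\w^*)\le H^{-J}\mu_g(\w^*)$. Some minimising $\sigma$ for $\mu_g$ gives $\w^*$ rank $1$. Giving it rank $J$ and lowering all other ranks by one shows that $\phi(\nu)\le\phi(\mu_g)/H$.

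If no sender is unbalanced, then $\mu_g(\w)\ge\mu^0(\w)H^{-Jn}/J$ on the support of $\mu_g$. In that case
\begin{equation}\label{eq:gap}
r_i=0\quad\text{or}\quad r_i\ge\underline r:=\underline\beta H^{-Jn}/J\qquad\text{for every }i.
\end{equation}

Let $b_k(g)=1$ if $g_k$ is basic, and $b_k(g)=2$ otherwise.

\begin{Le}\label{le:reward}
Let $c<\underline r/(2CK_0)$. At every position and for every sender $k$, some element of $W^*(\mu_g)$ pays $k$ at least $r_k-b_ke$.
\end{Le}

\begin{proof}
The set $W^0$ has this property because $r_k\le L$. By compactness, it suffices to pass from $W=W^l$ to $B(W)$. By the induction hypothesis, Lemma \ref{le:surplus} applies to $W$.

Fix $g$ and $k$, and put $t=r_k-b_ke$. We may assume $t>0$. To \emph{reward $k$} means to attach to each message a continuation that pays her at least $r_k'-b_k'e'$. An experiment of $j\ne k$ leaves $b_k$ unchanged, so by \eqref{eq:mart} rewarding $k$ pays her at least $t$. By Lemma \ref{le:auction}(b), it is enough to find one outcome with score at least $U$ that pays $k$ at least $t$.

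\medskip\noindent\textit{Case 1: $D\le e/2$.}
By \eqref{eq:cons}, revealing $\w_k$ has gain at least $t+c$. Let $k$ reveal with probability $\theta=c/(t+c)$, with the highest-score continuations. Otherwise she sends a null message and is rewarded. The score is at least $U$, and she earns at least $c+(1-\theta)t\ge t$.

\medskip\noindent\textit{Case 2: $D>e/2$.}
At least two senders are active. Let $i$ be an unbalanced sender if there is one, and otherwise any active sender other than $k$. We claim that $Q_i>\gamma D$.

Suppose not. Since $e/H\le\gamma D/4$, \eqref{eq:line} gives $\E|D'-r_i'|\le2C\gamma D=D/(5\Gamma)$ for each of her finite experiments. In particular, $4D/5\le r_i\le6D/5$.

If $i$ is unbalanced, consider her layer experiment. Lemma \ref{le:geo}(a) gives $\E D'\ge3D/(5\Gamma)$. But \eqref{eq:surplus} and \eqref{eq:drop} give $\E D'\le C(Q_i+2e/H)\le D/(5\Gamma)$, a contradiction.

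If nobody is unbalanced, \eqref{eq:surplus} gives $D\le C\gamma D+Ce$, so $D\le10Ce/9$. Then $0<r_i\le2CK_0c<\underline r$, contrary to \eqref{eq:gap}. This proves the claim.

Sender $i$ therefore has an experiment with gain $q>\gamma D>4c$. By \eqref{eq:gain}, she has an outcome $y$ with
\[
y_0=U+q-c,\qquad y_k\ge t-D-q.
\]
She also has an outcome $x$ with
\[
x_0\ge U-c,\qquad x_k\ge t+e/2.
\]
If $i\ne k$, obtain $x$ by revealing $\w_i$ and rewarding $k$; the allowance falls to at most $e/H$. If $i=k$, she is unbalanced and $b_k=2$. Use the experiment of Lemma \ref{le:geo}(c) and reward her, which pays her at least $r_k-e=t+e$.

Let $\theta=c/q\le1/4$ and $z=\theta y+(1-\theta)x\in Y_i$. Then $z_0\ge U$. Since $e\ge8c/\gamma$,
\[
z_k-t\ge\tfrac38e-c(1+1/\gamma)\ge0.\qedhere
\]
\end{proof}

We can now prove the theorem. Lemmas \ref{le:reward} and \ref{le:surplus} provide a constant $K_1$ such that, at every position,
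\begin{equation}\label{eq:final}
\max_{z\in W^*(\mu_g)}z_k\ge r_k-K_1c\quad(k\in N),\qquad R\ge|D|/C-K_1c.
\end{equation}
As $r_k$ and $D$ are bounded, enlarging $K_1$ extends \eqref{eq:final} to all $c>0$. Part (b) follows from Lemma \ref{le:fixed}.

For part (a), choose $z\in W^*(\mu^0)$ with the highest score and, subject to this, the largest sum of coordinates. It satisfies both payoff bounds. Consider the equilibrium constructed for $z$ in Lemma \ref{le:fixed}, and a belief $\mu$ at which it stops on path.

We claim that $W^*(\mu)=\{(U(\mu),0,\dots,0)\}$. By \eqref{eq:feas}, any other element dominates this vector. A stable bid remains stable when its outcome is raised coordinatewise within $Y_i$. Substituting the other element and working backwards along the finite history, which has positive probability, would therefore give an element of $W^*(\mu^0)$ that dominates $z$. This is impossible.

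By \eqref{eq:final}, $r_k(\mu)\le K_1c$ for all $k$. Since $R(\mu)=0$, \eqref{eq:cons} gives $L(\mu)\le\sum_kr_k(\mu)+nc\le n(K_1+1)c$. Take $K=\max\{C,n(K_1+1)\}$. \qed

\subsubsection*{Proof of Proposition \ref{pro:two}}

Write $\{i,j\}=\{1,2\}$. Then $L=v_i+r_j$ and $D=r_i-v_i$. At a reachable belief, any offer of $i$ can be given continuations in $W^*$ whose outcome satisfies either chosen one of the bounds
\begin{equation}\label{eq:punish}
z_0+z_i\le U+v_i+K_1c,\qquad\qquad z_i\le r_i+3c.
\end{equation}
For the first, reward $j$ as in \eqref{eq:final}. For the second, use the highest-score continuations and \eqref{eq:joint} with $k=j$. Both then follow from \eqref{eq:mart} and \eqref{eq:feas}. The receiver accepts only scores of at least $U$, so an accepted deviation can be held to $\min\{v_i,r_i\}+O(c)$.

We specify \emph{plans} with finitely many stages, whose beliefs do not depend on $c$. At each stage, one sender posts a prescribed experiment and is consulted. The other posts the null experiment, which restarts the stage if it is consulted. Deviating offers are punished by \eqref{eq:punish}. By the verification in Lemma \ref{le:fixed}, a plan is an equilibrium if, at each stage, the receiver obtains at least $U$ and no accepted deviation pays more than the plan.

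Once a component has been revealed, the receiver stops if $L=0$. Otherwise $L\ge c$ for small $c$, and the other sender offers AoN with probability $c/L$. She earns $L$, the most that \eqref{eq:feas} allows, and the receiver obtains $U$. Any offer of the exhausted sender restarts the stage and is rejected.

Call a plan \emph{strict} if, at all earlier stages, the receiver obtains at least $U$ and each sender's payoff $w_i$ exceeds $\min\{v_i,r_i\}$ by a margin independent of $c$. A strict plan is an equilibrium for small $c$. Cases 1--3 construct one at every reachable belief $\mu$ with $D\ne0$.

\medskip\noindent\textit{Case 1: $v_1,v_2>0$.}
The senders alternate, and $i$ offers AoN with probability $c/v_i$. The receiver obtains $U$. If $i$ reveals first with probability $\alpha_i$, she earns $\alpha_iv_i+(1-\alpha_i)r_i$. As $c\to0$, $\alpha_i\to v_j/(v_1+v_2)$. Since $v_i\ne r_i$, the plan is strict.

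\medskip\noindent\textit{Case 2: $v_i>0=v_j$.}
Here $r_j=D>0$. Choose $x\in\Omega_i$ with $r_j(\mu|x)>0$. On the segment from $\mu$ to $\mu(\cdot|x)$, $r_j$ is positive and $v_j/r_j$ moves continuously from $0$ to $1$. Take an interior point $\nu$ with $0<v_j(\nu)<r_j(\nu)$. Then $D(\nu)>0$, and $v_i(\nu)>0$ because $v_i=L-r_j$ is concave on the segment. Case 1 applies at $\nu$.

For small fixed $p>0$, sender $i$ has an experiment $\lambda_p$ that leads to $\nu$ with probability $p$ and otherwise reveals $\w_i$. It raises the expectation of $U$ by $\delta=v_i(\mu)-pv_i(\nu)>0$. In each round she runs it with probability $c/\delta$. The receiver obtains $U$, and
\begin{equation}\label{eq:plan}
w_i=v_i+p\big(w_i(\nu)-v_i(\nu)\big),\qquad w_j=r_j-pr_j(\nu)+pw_j(\nu)\ge pw_j(\nu).
\end{equation}
The plan is strict.

\medskip\noindent\textit{Case 3: $v_1=v_2=0$.}
Construct $\nu$ and $\lambda_p$ as above for sender 1. Now $v_1(\nu)=0<v_2(\nu)$ by \eqref{eq:mart}, and $D(\nu)>0$. So Case 2 applies at $\nu$, with sender 2 moving. Precede that plan by one round in which she runs her experiment with a small fixed probability. The plan remains strict, and the receiver's surplus at $\nu$ is now bounded away from zero. At $\mu$, let sender 1 post $\lambda_p$. For small $c$, all three players have surplus bounded away from zero, so this plan is strict.

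\medskip
It remains to treat $D(\mu^0)=0$ with positive residual values, so that $v_i=r_i>0$ at the prior.

\medskip\noindent\textit{Case 4: $D\le0$ at every belief that a single sender can induce.}
At the beliefs that $i$ can induce, $v_j\ge r_j\ge c$ for small $c$. By induction on $l$, each $W^l$ pays $j$ at least $r_j$ in some element at all these beliefs. For the induction step, apply Lemma \ref{le:auction}(b) to the AoN offer of $j$ with probability $c/r_j$. Hence the first bound in \eqref{eq:punish} holds at the prior with $K_1=0$. The plan of Case 1 pays each sender exactly $v_i$, so it is an equilibrium.

\medskip\noindent\textit{Case 5: some sender $i$ can induce a belief $\nu$ with $D(\nu)>0$.}
Let $z$ have the highest score among the elements of $W^*(\mu^0)$ that pay $i$ at least $t=r_i-K_1c$. Put $\eta=z_0-U$. By \eqref{eq:feas}, $z_j\le v_j-\eta+K_1c$.

We first show that $\eta$ is bounded away from zero. By parts (c) and (a) of Lemma \ref{le:auction}, the proof of \eqref{eq:key} applies to this $z$ whenever the outcome used there pays $i$ at least $t$. Apply it to the revelation of $\w_j$ and to $\lambda_p$ for a fixed small $p$, each time rewarding $i$. This gives
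\[
v_j-\eta\le z_j+c,\qquad \delta-\eta\le\max\{c,\;z_i-pr_i(\nu)+K_1c\}.
\]
Together with $\eta+z_i+z_j\le v_i+v_j$, these imply $\eta\ge\min\{\delta-c,\;pD(\nu)-(K_1+1)c\}$. So $\eta\ge\eta_0$ for some $\eta_0>0$ and all small $c$.

Now choose $p$ anew, with $pr_j(\nu)<\eta_0/2$. Use the plan of Case 2, followed at $\nu$ by a strict plan. The receiver obtains at least $U$. By \eqref{eq:plan}, sender $i$ has a fixed margin over $v_i$, and $w_j\ge v_j-\eta_0/2$.

If $j$ deviates at the prior, give her offer the first punishment in \eqref{eq:punish}, and attach $z$ to the null message of $i$'s offer. Consulting $i$ then has score $U+\eta+O(c)$ and pays $j$ at most $v_j-\eta+O(c)$. A deviation with at least this score also pays her at most $v_j-\eta+O(c)$. For small $c$, this is less than $w_j$. \qed

\end{document}
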